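\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On $x$-integrals of arbitrary order and Darboux integrability of semi-discrete hyperbolic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study chains $t_{1x}=f(x,t,t_1,t_x)$. For every $N$, the characteristic $x$-ring is shown to have dimension $N+2$ exactly when the $N$-th Laplace invariant is the first one to vanish. If $f$ is nonlinear in $t_x$, this single condition also implies that an $n$-integral exists. For arbitrary $f$, the chain is Darboux integrable if and only if both sequences of Laplace invariants terminate, as conjectured by Adler and Startsev.
\end{abstract}

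\section{Introduction}

The subject of this paper is the differential-difference chain
\begin{equation}\label{chain}
t_{1x}=f(x,t,t_1,t_x),\qquad f_{t_x}\ne 0,
\end{equation}
for an unknown function $t=t(n,x)$, $n\in{\mathbb Z}$. We write $t_i$ for $t(n+i,x)$ and $t_{[j]}$ for the $j$-th derivative of $t$ in $x$. The shift in $n$ is denoted by $D$ and the total derivative in $x$ by $D_x$. Both are computed by virtue of (\ref{chain}).

\begin{definition}
An $x$-integral of order $N$ is a function $F(x,t,t_1,\dots,t_N)$ with $F_{t_N}\ne0$ and $D_xF=0$.
\end{definition}

\begin{definition}
An $n$-integral of order $m$ is a function $I(x,t,t_x,\dots,t_{[m]})$ with $I_{t_{[m]}}\ne0$ and $DI=I$.
\end{definition}

A chain that has integrals of both kinds is called Darboux integrable. One way to detect integrals is through characteristic rings. They go back to the work of Shabat and Yamilov on exponential systems \cite{ShYa} and were adapted to chains by Habibullin and Pekcan.

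\begin{theorem}[see \cite{HP}]
The chain (\ref{chain}) has an $x$-integral precisely when its characteristic $x$-ring $L_x$ is finite dimensional.
\end{theorem}

Explicit conditions on $f$ have been found one dimension at a time. Dimension three is treated in \cite{HZhP}. Zheltukhin and Zheltukhina treated dimension four in \cite{ZZ1} and dimension five in \cite{ZZ2}, by listing the possible bases of $L_x$ and solving a separate system for each. (The integrals $F(x,t,t_1,t_2)$, said in \cite{ZZ1} to have order four, have order two here.) The paper \cite{ZZ2} also records the expectation that a finite dimension never exceeds five.

Another approach uses the Laplace invariants of the linearized equation. An equation $u_{xy}=f(x,y,u,u_x,u_y)$ is Darboux integrable if and only if its Laplace invariants terminate in both directions \cite{AK,JA,SZ}. For the chain (\ref{chain}), Adler and Startsev introduced two sequences of invariants, $k_1,k_2,\dots$ and $h_1,h_2,\dots$ in our notation. They are recalled in (\ref{k}) and (\ref{h}) below.

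\begin{theorem}[see \cite{AS}]\label{thAS}
If (\ref{chain}) has an $x$-integral of order $N$, then $k_j=0$ for some $j\le N$. If it has an $n$-integral of order $m$, then $h_j=0$ for some $j\le m$.
\end{theorem}

Adler and Startsev conjectured that termination of both sequences is also sufficient for Darboux integrability. Startsev \cite{St} showed that termination, together with two further conditions, gives formal integrals, that is, operators mapping symmetries to possibly trivial integrals. He left the existence of genuine integrals open, and we know of no later proof. Linear chains with terminating sequences are described in \cite{Sm}.

We prove three results.
\begin{enumerate}
\item For every $N$ one has $\dim L_x=N+2$ if and only if $k_N$ is the first vanishing invariant (Theorem \ref{thdim}). This one condition replaces the criteria of \cite{HZhP,ZZ1,ZZ2} and covers all higher dimensions, each of which occurs.
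\item If $f_{t_xt_x}\ne0$, then an $x$-integral of minimal order $N$ forces an $n$-integral of order at most $3N-1$, which is computed without integration (Theorem \ref{thnonlin}). So for such chains an $x$-integral alone implies Darboux integrability.
\item The conjecture of Adler and Startsev holds for all chains (\ref{chain}) (Theorem \ref{thconj}). Its fully discrete counterpart is not considered here.
\end{enumerate}

Several ideas in the proofs are borrowed. Coframes adapted to Laplace transformations were used for partial differential equations in \cite{AK,JA}. The highest index argument in Lemmas \ref{lemint} and \ref{lemtwo} is modelled on the treatment of accessibility in control theory \cite{AMP,AKM}. The normalization in Theorem \ref{thnonlin} follows Cartan's equivalence method, and the degree count there is the one used to classify Lie conformal algebras of rank one \cite{DK}.

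Section 2 determines the dimension of $L_x$. Section 3 constructs $n$-integrals, first for nonlinear and then for linear dependence on $t_x$. Section 4 contains the criterion of Darboux integrability and an explicit $n$-integral for the nonlinear chains of \cite{ZZ1}.

\section{Chains with an $x$-ring of given dimension}

All functions are analytic, and $u\ne0$ means that $u$ is not identically zero. The variables $x$, $t_i$ $(i\in{\mathbb Z})$ and $t_{[j]}$ $(j\ge1)$ are independent. We compute in a field ${\cal F}$ of functions, each depending on finitely many of these variables. It contains the variables and $f$, it is closed under partial differentiation, and $D$ is an automorphism of it. For algebraic $f$, for example, one can take algebraic functions.

Functions obtained by integration need not lie in ${\cal F}$. As usual, they are considered near generic points and may be multivalued. An identity involving the shift of such a function refers to branches fixed near a generic point and near its shift. This last convention is needed only for the integrals of Subsection 3.2.

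The ring $L_x$ is the span over ${\cal F}$ of the vector fields
$$
X=\frac{\partial}{\partial t_x},\qquad K=\frac{\partial}{\partial x}+\sum_{i\in{\mathbb Z}}t_{ix}\frac{\partial}{\partial t_i}
$$
and their iterated commutators, where $t_{ix}=D_xt_i$. The commutators involve only the $\partial/\partial t_i$, with coefficients depending on $x$, $t_x$ and the $t_i$. Let $L^0$ be their span, so that $\dim L_x=\dim L^0+2$. Since $D_x=K+\sum_{j\ge1}t_{[j+1]}\,\partial/\partial t_{[j]}$, we have
\begin{equation}\label{bracket}
[D_x,Y]=[K,Y]+t_{xx}[X,Y]\in L^0
\end{equation}
whenever $Y$ is $X$ or an iterated commutator.

\begin{remark}
We work with differential forms rather than vector fields. The differential $d$ treats $x$ as a parameter, and $\Omega$ is the space over ${\cal F}$ with basis $dt_i$, $dt_{[j]}$. The rules $D(du)=d(Du)$ and $D_x(du)=d(D_xu)$ extend $D$ to an automorphism and $D_x$ to a derivation of the exterior algebra of $\Omega$. The operators $d$, $D$, $D_x$ commute. Angular brackets denote the span. A congruence modulo some one-forms is taken modulo the ideal they generate.
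\end{remark}

Put $a_0=f_{t_x}$ and $b_j=D^{j-1}f_{t_1}$. The first sequence of Laplace invariants \cite{AS} is
\begin{equation}\label{k}
\begin{array}{l}
k_1=f_t+f_{t_x}f_{t_1}-D_xf_{t_x},\\[2mm]
\displaystyle a_j=a_{j-1}\frac{Dk_j}{k_j},\qquad k_{j+1}=Dk_j-D_xa_j+a_j(b_{j+1}-b_j).
\end{array}
\end{equation}
It terminates at the first $k_j$ that vanishes. Define one-forms
$$
\omega_0=dt,\qquad \omega_{j+1}=D\omega_j-a_j\omega_j .
$$
They satisfy
\begin{equation}\label{omega}
D_x\omega_j=b_j\omega_j+k_j\omega_{j-1},\qquad j\ge1 .
\end{equation}
For $j=1$ this is the linearized equation $D_x\,dt_1=f_{t_x}dt_x+f_{t_1}dt_1+f_t\,dt$. If it holds for $j$, then
$$
D_x\omega_{j+1}=b_{j+1}(\omega_{j+1}+a_j\omega_j)+(Dk_j)(\omega_j+a_{j-1}\omega_{j-1})-(D_xa_j+a_jb_j)\omega_j-a_jk_j\omega_{j-1},
$$
and by (\ref{k}) it holds for $j+1$.

By induction, $\omega_j$ is a combination of $dt,\dots,dt_j$ whose coefficients contain no shifts other than $t,\dots,t_j$. The coefficient of $dt_j$ is $1$, and that of $dt$ is $(-1)^ja_0\cdots a_{j-1}\ne0$.

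Suppose that $k_N$ is the first vanishing invariant. Put $\eta_j=D_x^j\omega_{N-1}$, and let $e_0,e_1,\dots$ be the sequence
$$
\omega_{N-1},\ \omega_{N-2},\ \dots,\ \omega_0,\ dt_x,\ dt_{xx},\ \dots
$$
From (\ref{omega}) we get
\begin{equation}\label{triang}
\eta_j-\kappa_je_j\in\langle e_0,\dots,e_{j-1}\rangle ,
\end{equation}
where $\kappa_0=1$ and each $\kappa_j\ne0$ is a product of some of $k_1,\dots,k_{N-1}$.

\begin{lemma}\label{lemint}
Let $k_N$ be the first vanishing invariant. Then $d\omega_N\wedge\omega_N=0$, and the coefficients of $\omega_N$ depend only on $x,t,\dots,t_N$. Near a generic point there is an $x$-integral $F$ of order $N$ with $dF=F_{t_N}\omega_N$.
\end{lemma}

{\bf Proof.} By (\ref{triang}), the forms $\omega_N,\eta_0,\eta_1,\dots$ are a basis of the space $\langle dt,\dots,dt_N,dt_x,dt_{xx},\dots\rangle$, and $d\omega_N$ can be expanded in this basis. From $D_x\omega_N=b_N\omega_N$ we get
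$$
D_x(d\omega_N)\equiv b_N\,d\omega_N\pmod{\omega_N}.
$$
Suppose that $d\omega_N\not\equiv0$, and let $l$ be the largest index occurring in it. Then $d\omega_N\equiv\eta_l\wedge\gamma+\Gamma$, where $\gamma\ne0$ and both $\gamma$ and $\Gamma$ involve only $\eta_0,\dots,\eta_{l-1}$. The part of $D_x(d\omega_N)$ containing $\eta_{l+1}$ is $\eta_{l+1}\wedge\gamma\ne0$, whereas $b_N\,d\omega_N$ has no such part. Hence $d\omega_N\wedge\omega_N=0$.

Write $\omega_N=dt_N+\sum_{i<N}g_i\,dt_i$. The coefficient of $dt_{[j]}\wedge dt_i\wedge dt_N$ in $d\omega_N\wedge\omega_N$ is $\partial g_i/\partial t_{[j]}$. So the $g_i$ do not depend on derivatives of $t$.

The Frobenius theorem, with $x$ as a parameter, now gives a function $\Phi(x,t,\dots,t_N)$ with $d\Phi=\rho\,\omega_N$, $\rho\ne0$. The form $d(D_x\Phi)=(D_x\rho+b_N\rho)\,\omega_N$ is proportional to $d\Phi$, so $D_x\Phi=\psi(x,\Phi)$ for some $\psi$. Take a solution $u(x,\Phi)$ of $u_x+\psi u_\Phi=0$ with $u_\Phi\ne0$. Then $F=u(x,\Phi)$ is the required integral. $\Box$

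\begin{theorem}\label{thdim}
For each $N\ge1$ the following statements are equivalent.

(a) The ring $L_x$ has dimension $N+2$.

(b) The invariants $k_1,\dots,k_{N-1}$ are nonzero and $k_N=0$.

(c) The chain (\ref{chain}) has an $x$-integral, and the minimal order of such an integral is $N$.
\end{theorem}

{\bf Proof.} We first show that if $k_1,\dots,k_r$ are nonzero, $r\ge0$, then $dt,\dots,dt_r$ are linearly independent on $L^0$. Let $S\subset\Omega$ consist of the forms that vanish on $X$ and on $L^0$. The identity
$$
(D_x\alpha)(Y)=D_x(\alpha(Y))-\alpha([D_x,Y])
$$
and (\ref{bracket}) give $D_xS\subset S$. Suppose that $\alpha=g_l\omega_l+\dots+g_r\omega_r$ with $g_l\ne0$ vanishes on $L^0$. Then $\alpha\in S$, and by (\ref{omega})
$$
D_x^{l+1}\alpha\equiv g_l\,k_1\cdots k_l\,dt_x\pmod{\omega_0,\dots,\omega_r}.
$$
This form does not vanish on $X$, a contradiction.

It follows that $\dim L^0\ge r+1$. It also follows that there is no $x$-integral of order at most $r$, because the differential of an $x$-integral vanishes on $L^0$. In particular, if no invariant vanishes, then neither (a) nor (c) holds for any $N$. So it remains to derive (a) and (c) from (b).

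Taking $r=N-1$ we get $\dim L^0\ge N$ and no integrals of order less than $N$. With Lemma \ref{lemint} this gives (c). Next, let
$$
{\cal I}=\langle D^i\omega_N:\ i\in{\mathbb Z}\rangle .
$$
The last paragraph of the proof of Lemma \ref{lemint} applies to each $D^i\omega_N$. Thus each of these forms is proportional to the differential of a function annihilated by $X$ and $K$, and so ${\cal I}$ vanishes on $L^0$. Since $\omega_N$ contains both $dt$ and $dt_N$, the forms $dt,\dots,dt_{N-1}$ are a basis of $\langle dt_i: i\in{\mathbb Z}\rangle$ modulo ${\cal I}$. Hence $\dim L^0\le N$, which gives (a). $\Box$

\begin{remark}
Let $f_{t_xt_x}=0$ and $\nu=k_1/f_{t_x}\ne0$. Then $\nu$ does not depend on derivatives of $t$, and (\ref{k}) gives
$$
\frac{k_2}{a_1}=\frac{K\nu}{\nu}+\nu-f_{t_1}-D\left(\frac{K\nu}{\nu}-\nu+\frac{f_t}{f_{t_x}}\right).
$$
So $k_2=0$ is the condition found in \cite{ZZ1} for this case. The two conditions of \cite{ZZ1} for $f_{t_xt_x}\ne0$ appear in the proof of Lemma \ref{lemfour}. All the cases of \cite{ZZ2} are covered by $k_3=0$.
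\end{remark}

\begin{example}
For $N\ge3$ and $\tau=\tan(\pi/N)$ take the chain
$$
t_{1x}=\frac{t_x+\tau}{1-\tau t_x}.
$$
Here $t_{jx}=\tan(\arctan t_x+j\pi/N)$, so $F=t_N-t$ is an $x$-integral. The rational functions $t_x,t_{1x},\dots,t_{N-1,x}$ of $t_x$ have distinct poles on the projective line. Together with $1$ they are therefore linearly independent, and there is no $x$-integral of smaller order. Hence $\dim L_x=N+2$. The function $t_{xx}/(1+t_x^2)$ is an $n$-integral. Thus the dimension of $L_x$ is unbounded even for autonomous Darboux integrable chains, contrary to the expectation recorded in \cite{ZZ2}.
\end{example}

\section{Chains admitting an $n$-integral}

Put $\beta_0=D^{-1}f_{t_1}$. The second sequence of Laplace invariants \cite{AS} is
\begin{equation}\label{h}
\begin{array}{l}
h_1=f_t+f_{t_x}\beta_0,\\[2mm]
\displaystyle \beta_j=D^{-1}\Big(\beta_{j-1}+\frac{D_xh_j}{h_j}\Big),\qquad h_{j+1}=h_j+D_xf_{t_x}+f_{t_x}(\beta_j-D\beta_j).
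\end{array}
\end{equation}
When $f$ is nonlinear in $t_x$, no assumption on this sequence is needed. When $f$ is linear in $t_x$, such an assumption cannot be avoided. We treat the two cases in turn.

\subsection{The case $f_{t_xt_x}\ne0$}

\begin{theorem}\label{thnonlin}
Let $f_{t_xt_x}\ne0$ and $\dim L_x=N+2$. Then the chain (\ref{chain}) has an $n$-integral of order at most $3N-1$. This integral belongs to ${\cal F}$ and is obtained from $f$ by differentiations, shifts and arithmetic operations.
\end{theorem}

{\bf Proof.} By Theorem \ref{thdim}, $k_N$ is the first vanishing invariant. The ideal generated by ${\cal I}$ is preserved by $D$ and $D_x$, and by Lemma \ref{lemint} also by $d$. Throughout the proof we compute modulo this ideal. By (\ref{triang}), the forms $\eta_0,\eta_1,\dots$ are a basis of $\Omega/{\cal I}$. Put $a=a_{N-1}$. The relation $\omega_N=0$ reads $D\eta_0=a\eta_0$, and applying $D_x^j$ gives
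\begin{equation}\label{Deta}
D\eta_j-a\eta_j\in\langle\eta_0,\dots,\eta_{j-1}\rangle .
\end{equation}

{\it Step 1. We have $d\eta_0\wedge\eta_0\ne0$.} Suppose that $d\eta_0=\gamma\wedge\eta_0$. Applying $D_x^j$ shows that $d\eta_j$ lies in the ideal generated by $\eta_0,\dots,\eta_j$. Hence the ideal generated by
$$
{\cal I}+\langle\eta_0,\dots,\eta_{N-2}\rangle={\cal I}+\langle\omega_1,\dots,\omega_{N-1}\rangle
$$
is closed under $d$. It contains $\omega_1$, also when $N=1$. Modulo this ideal every $dt_i$ is a multiple of $dt$, while $dt$ and $dt_x$ remain independent. Therefore
$$
d\omega_1=-df_{t_x}\wedge dt\equiv-f_{t_xt_x}\,dt_x\wedge dt\not\equiv0,
$$
a contradiction.

{\it Step 2. An invariant basis.} Expand $d\eta_0$ modulo $\eta_0$ in the products $\eta_i\wedge\eta_j$, $1\le i<j$. By Step 1 there are nonzero terms. Among them take those with the largest $j$, and among these the one with the largest $i$. Call it the leading term, and let $c$ be its coefficient.

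By (\ref{Deta}), the coefficient of the same product in $D(d\eta_0)$ is $a^2Dc$. On the other hand, $D(d\eta_0)=d(a\eta_0)\equiv a\,d\eta_0$ modulo $\eta_0$. Hence $Dc=c/a$. The forms
$$
\xi_j=D_x^j(c\,\eta_0),\qquad j\ge0,
$$
are therefore a basis of $\Omega/{\cal I}$ with $D\xi_j=\xi_j$. Write
\begin{equation}\label{structure}
d\xi_0=\frac12\sum_{i,j\ge0}c_{ij}\,\xi_i\wedge\xi_j,\qquad c_{ji}=-c_{ij}.
\end{equation}
The sum is finite, and applying $D$ gives $Dc_{ij}=c_{ij}$.

A function $y$ with $Dy=y$ contains no $t_l$ with $l\ne0$. Indeed, if the highest shift in $y$ were $t_l$ with $l>0$, then $Dy$ would depend on $t_{l+1}$. If the lowest were $t_l$ with $l<0$, then $Dy$ would not depend on $t_l$. So each $c_{ij}$ is either an $n$-integral or a function of $x$ alone.

{\it Step 3. Some $c_{ij}$ is an $n$-integral.} Suppose that all $c_{ij}$ depend only on $x$. Represent a two-form $\frac12\sum p_{ij}\xi_i\wedge\xi_j$ with $p_{ji}=-p_{ij}$ by the polynomial $\sum p_{ij}u^iv^j$. When the coefficients depend only on $x$, the operator $D_x$ acts on this polynomial as $u+v+\partial/\partial x$.

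Let $s$ be the total degree of the polynomial representing $d\xi_0$, and let $P(u,v)$ be its homogeneous part of degree $s$. By Step 1 some $c_{ij}$ with $1\le i<j$ is nonzero, so $s\ge3$. The form $d\xi_l=D_x^l\,d\xi_0$ is represented by $(u+v)^lP(u,v)$ plus terms of lower degree. Since $dc_{ij}=0$, applying $d$ to (\ref{structure}) gives
$$
\sum_{i,j}c_{ij}\,d\xi_i\wedge\xi_j=0 .
$$
Collect the products of three basis forms whose indices add up to $2s$. Their cancellation means that the antisymmetrization of $P(u+v,z)P(u,v)$ in $u,v,z$ is zero. As $P$ is antisymmetric, this is the identity
\begin{equation}\label{jacobi}
P(u+v,z)P(u,v)-P(u+z,v)P(u,z)=P(u,v+z)P(v,z).
\end{equation}
Write $P=q(v)u^r+q_1(v)u^{r-1}+\dots$ with $q\ne0$. Antisymmetry gives $r\ge s/2$, so $r\ge2$. On the left of (\ref{jacobi}) the terms with $u^{2r}$ cancel, and the coefficient of $u^{2r-1}$ is
$$
r\,(v-z)\,q(v)\,q(z)\ne0 .
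$$
The right side has degree $r<2r-1$ in $u$. This contradiction proves the claim.

{\it Step 4. The order.} Say that a function has order at most $j$ if it contains no $t_{[l]}$ with $l>j$. Shifts do not raise the order, and $D_x$ raises it by at most one. By (\ref{k}), $k_j$ and $a_j$ have order at most $j+1$. So the coefficients of $\omega_j$ have order at most $j$, and the $\kappa_j$ have order at most $N$. Reduction modulo ${\cal I}$ involves only functions of order zero, by Lemma \ref{lemint}.

It follows that the coefficients of $d\eta_0$ in the basis $e_i\wedge e_j$ have order at most $N-1$. By (\ref{triang}), the leading one equals $c\,\kappa_i\kappa_j$, where $(i,j)$ is the pair chosen in Step 2. Hence $c$ and the coefficients of $\xi_0$ have order at most $N$. So $d\xi_0$ involves only $e_0,\dots,e_{2N-1}$, and (\ref{structure}) involves only $\xi_0,\dots,\xi_{2N-1}$. The coefficients of $\xi_j$ have order at most $N+j$. Therefore every $c_{ij}$ has order at most $3N-1$. $\Box$

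\begin{example}
The assumption $f_{t_xt_x}\ne0$ cannot be dropped. The chain
$$
t_{1x}=xt_x+t
$$
has the $x$-integral $t_1-xt$. Formulas (\ref{h}) give $\beta_j=0$ and $h_j=j$ for all $j$. By Theorem \ref{thAS} there is no $n$-integral.
\end{example}

\subsection{The case $f_{t_xt_x}=0$}

Put $\lambda=f_{t_x}$ and define one-forms
$$
\sigma_0=dt,\qquad\sigma_{j+1}=D_x\sigma_j-\beta_j\sigma_j .
$$
Then $\sigma_j-dt_{[j]}$ is a combination of $dt,dt_x,\dots,dt_{[j-1]}$, and
\begin{equation}\label{sigma}
D\sigma_j=\lambda\sigma_j+h_j\sigma_{j-1},\qquad j\ge1 .
\end{equation}
For $j=1$ this is again the linearized equation. To pass from $j$ to $j+1$, apply $D_x-D\beta_j$ to (\ref{sigma}). By (\ref{h}), the coefficient of $\sigma_{j-1}$ vanishes and that of $\sigma_j$ is $h_{j+1}$.

Suppose that $h_m$ is the first vanishing invariant. Put
$$
\sigma=\sigma_m,\qquad E=\langle dt,dt_x,\dots,dt_{[m-1]}\rangle=\langle\sigma_0,\dots,\sigma_{m-1}\rangle .
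$$
By (\ref{sigma}), $D\sigma=\lambda\sigma$ and $DE\subset E+\langle dt_1\rangle$.

\begin{lemma}\label{lemtwo}
Let $\Gamma\in E\wedge\Omega$ satisfy $D\Gamma=g\Gamma$ for some $g\in{\cal F}$. Then $\Gamma=0$. The same holds if both equalities are replaced by congruences modulo $\sigma$.
\end{lemma}

{\bf Proof.} Let ${\cal J}=\langle D_x^l\sigma:\ l\ge0\rangle$ and $\zeta_i=D^i\sigma_{m-1}$, $i\in{\mathbb Z}$. Since $D\sigma=\lambda\sigma$, we have $D{\cal J}={\cal J}$.

By (\ref{sigma}), the forms $\zeta_0,\dots,\zeta_{m-1}$ are a basis of $E$, and $\zeta_{m-1}$ contains $\sigma_0$ with a nonzero coefficient. Hence for $i\ge1$ the form $\zeta_{m-1+i}$ lies in $E+\langle dt_1,\dots,dt_i\rangle$ and contains $dt_i$. Also, $D_x^l\sigma-dt_{[m+l]}$ is a combination of $dt,\dots,dt_{[m+l-1]}$. So the $\zeta_i$ with $i\ge0$ are independent modulo ${\cal J}$. Shifting any relation, we see that all the $\zeta_i$ are independent modulo ${\cal J}$. Their span contains $E$ and every $dt_i=D^i\,dt$. Thus the forms $\zeta_i$ and $D_x^l\sigma$ together are a basis of $\Omega$.

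Expand $\Gamma$ in this basis. Since $\Gamma\in E\wedge\Omega$, every term contains some $\zeta_i$. If $\Gamma\ne0$, take the largest such $i$ and write $\Gamma=\zeta_i\wedge\gamma+\Gamma'$, where $\gamma\ne0$ and neither $\gamma$ nor $\Gamma'$ contains $\zeta_i$. The part of $D\Gamma$ containing $\zeta_{i+1}$ is $\zeta_{i+1}\wedge D\gamma\ne0$, whereas $g\Gamma$ has no such part. So $\Gamma=0$. Since $D\langle\sigma\rangle=\langle\sigma\rangle$, the same argument works modulo $\sigma$. $\Box$

The next theorem covers all chains linear in $t_x$, and also the nonlinear ones with $h_1\ne0$.

\begin{theorem}\label{thlin}
Let $h_m$ be the first vanishing invariant, and assume that $f_{t_xt_x}=0$ or $m\ge2$. Then the chain (\ref{chain}) has an $n$-integral of order at most $m+2$, which can be found by quadratures.
\end{theorem}

{\bf Proof.} Since $\sigma-dt_{[m]}\in E$, we have $d\sigma\in E\wedge\Omega$. Moreover,
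\begin{equation}\label{Ddsigma}
D(d\sigma)=d\lambda\wedge\sigma+\lambda\,d\sigma .
\end{equation}
Lemma \ref{lemtwo}, applied modulo $\sigma$, gives $d\sigma=\alpha\wedge\sigma$ for some one-form $\alpha$. Reducing modulo $E$ shows that $\alpha\in E+\langle\sigma\rangle$, so we may take $\alpha\in E$. In particular, $d\sigma$ involves only $dt,\dots,dt_{[m]}$, and so the coefficients of $\sigma$ depend only on $x,t,\dots,t_{[m]}$.

Substituting $d\sigma=\alpha\wedge\sigma$ into (\ref{Ddsigma}), we find that $D\alpha-\alpha-d\lambda/\lambda$ is a multiple of $\sigma$. Under either of our assumptions, $d\lambda\in E+\langle dt_1\rangle$. This space also contains $\alpha$ and $D\alpha$, but it does not contain $\sigma$. Therefore
\begin{equation}\label{Dalpha}
D\alpha=\alpha+\frac{d\lambda}{\lambda}.
\end{equation}
Hence $D(d\alpha)=d\alpha$. As $d\alpha\in E\wedge\Omega$, Lemma \ref{lemtwo} gives $d\alpha=0$.

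So $\alpha=d\rho/\rho$ for some function $\rho(x,t,\dots,t_{[m-1]})$. The form $\sigma/\rho$ is then closed, and $\sigma/\rho=dG$ for some $G(x,t,\dots,t_{[m]})$ with $G_{t_{[m]}}\ne0$. By (\ref{Dalpha}), the ratio $\lambda\rho/D\rho$ is a function $A(x)\ne0$. Thus $d(DG)=\lambda\sigma/D\rho=A\,dG$, that is,
$$
DG=A(x)\,G+B(x).
$$

If $A=1$ and $B=0$, then $G$ is an $n$-integral. If $A=1$ and $B\ne0$, then $D_x(G/B)$ is one. If $A\ne1$, put $\tilde G=G+B/(A-1)$ and $U=D_x\tilde G/\tilde G$. Then $D\tilde G=A\tilde G$ and $DU=U+A'/A$. So $U$ is an $n$-integral when $A'=0$, and $D_x(AU/A')$ is one when $A'\ne0$. $\Box$

\section{Applications}

Combining the two previous sections, we obtain the criterion conjectured in \cite{AS}, in a stronger form for nonlinear chains.

\begin{theorem}\label{thconj}
The chain (\ref{chain}) is Darboux integrable if and only if both sequences $k_j$ and $h_j$ terminate. If $f_{t_xt_x}\ne0$, it is Darboux integrable if and only if the sequence $k_j$ terminates, and in that case $k_N=0$ implies $h_m=0$ for some $m\le 3N-1$.
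\end{theorem}

{\bf Proof.} Necessity is Theorem \ref{thAS}. If the sequence $k_j$ terminates, Theorem \ref{thdim} gives an $x$-integral. If $f_{t_xt_x}\ne0$, Theorem \ref{thnonlin} then gives an $n$-integral, and the bound on $m$ follows from Theorem \ref{thAS}. If $f_{t_xt_x}=0$ and the sequence $h_j$ terminates, an $n$-integral is given by Theorem \ref{thlin}. $\Box$

\begin{remark}
Startsev \cite[Section 2]{St} shows that both sequences terminate if the chain has formal integrals of both kinds, or equivalently symmetry drivers of both kinds. (Symmetry drivers are operators, in $D_x$ and in $D$ respectively, that generate symmetries depending on an arbitrary function of $x$ and of $n$.) Darboux integrable chains have both drivers \cite{AS}. By Theorem \ref{thconj}, each of these two properties is therefore equivalent to Darboux integrability. This answers the question left open in \cite{St} for semi-discrete chains.
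\end{remark}

We do not claim that the bound $3N-1$ is optimal. For $N=2$, the case studied in \cite{ZZ1}, it can be lowered to three, and the integral has a closed form.

\begin{lemma}\label{lemfour}
Let $f_{t_xt_x}\ne0$ and $\dim L_x=4$. Put
$$
w=t_{xx}+\frac{f_{xt_x}+t_xf_{tt_x}+ff_{t_1t_x}-f_t-f_{t_x}f_{t_1}}{f_{t_xt_x}},\qquad M=\frac{f_{t_xt_xt_x}}{f_{t_xt_x}} .
$$
Then
\begin{equation}\label{I}
I=f_{t_1}+\frac13Mw-D_x\ln\left(f_{t_xt_x}w^2\right)
\end{equation}
is an $n$-integral of order three.
\end{lemma}

{\bf Proof.} We have $k_1=-f_{t_xt_x}w$ and, by Theorem \ref{thdim}, $k_2=0$. The variable $t_{xxx}$ enters $k_2$ only through $D_xa_1$. So $a_1$, and with it $Dw/w$, does not depend on $t_{xx}$. Since $Dw$ is linear in $t_{xx}$ with leading coefficient $f_{t_x}$, we get
\begin{equation}\label{Dw}
Dw=f_{t_x}w,\qquad a_1=f_{t_x}^2\frac{Df_{t_xt_x}}{f_{t_xt_x}}=\frac{D(f_{t_xt_x}w^2)}{f_{t_xt_x}w^2}.
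\end{equation}
After division by $a_1$, the equation $k_2=0$ becomes
\begin{equation}\label{loga}
D_x\ln a_1=-\frac{f_{t_xt_x}}{f_{t_x}}\,w+(D-1)f_{t_1}.
\end{equation}
By (\ref{Dw}), $X\ln a_1=2f_{t_xt_x}/f_{t_x}+f_{t_x}DM-M$. Comparing the coefficients of $t_{xx}$ in (\ref{loga}), we obtain
\begin{equation}\label{DM}
f_{t_x}DM=M-3\frac{f_{t_xt_x}}{f_{t_x}} .
\end{equation}
(Equation (\ref{DM}) and the first equation of (\ref{Dw}) are the two conditions derived in \cite{ZZ1}.) Hence
$$
(D-1)(Mw)=-3\frac{f_{t_xt_x}}{f_{t_x}}\,w,\qquad (D-1)D_x\ln\left(f_{t_xt_x}w^2\right)=D_x\ln a_1 .
$$
Together with (\ref{loga}) this gives $DI=I$. Finally, $\partial I/\partial t_{xxx}=-2/w\ne0$. $\Box$

\begin{example}
The chain $t_{1x}=tt_1/t_x$ has the $x$-integral $t_2/t$ and a four dimensional $x$-ring \cite{ZZ2}. Here $w=t_{xx}-t_x^2/t$ and $M=-3/t_x$, and (\ref{I}) becomes
$$
I=-2D_x\ln\left(D_x\ln\frac{t_x}{t}\right).
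$$
The equality $DI=I$ can be checked directly from $D(t_x/t)=t/t_x$. This chain also has the $n$-integral $t_x/t+t/t_x$, so the integral (\ref{I}) need not have minimal order.
\end{example}

\begin{thebibliography}{99}

\bibitem{AS} V.E. Adler and S.Ya. Startsev, Discrete analogues of the Liouville equation, {\it Theor. Math. Phys.} {\bf 121} (1999) 1484--1495.

\bibitem{AK} I.M. Anderson and N. Kamran, The variational bicomplex for hyperbolic second-order scalar partial differential equations in the plane, {\it Duke Math. J.} {\bf 87} (1997) 265--319.

\bibitem{AKM} E. Aranda-Bricaire, \"U. Kotta and C.H. Moog, Linearization of discrete-time systems, {\it SIAM J. Control Optim.} {\bf 34} (1996) 1999--2023.

\bibitem{AMP} E. Aranda-Bricaire, C.H. Moog and J.-B. Pomet, A linear algebraic framework for dynamic feedback linearization, {\it IEEE Trans. Automat. Control} {\bf 40} (1995) 127--132.

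\bibitem{DK} A. D'Andrea and V.G. Kac, Structure theory of finite conformal algebras, {\it Selecta Math.} {\bf 4} (1998) 377--418.

\bibitem{HP} I.T. Habibullin and A. Pekcan, Characteristic Lie algebra and classification of semidiscrete models, {\it Theor. Math. Phys.} {\bf 151} (2007) 781--790.

\bibitem{HZhP} I. Habibullin, A. Pekcan and N. Zheltukhina, On some algebraic properties of semi-discrete hyperbolic type equations, {\it Turkish J. Math.} {\bf 32} (2008); arXiv:nlin/0703065.

\bibitem{JA} M. Jur\'a\v{s} and I.M. Anderson, Generalized Laplace invariants and the method of Darboux, {\it Duke Math. J.} {\bf 89} (1997) 351--375.

\bibitem{ShYa} A.B. Shabat and R.I. Yamilov, Exponential systems of type I and Cartan matrices, preprint, Ufa, 1981 (in Russian).

\bibitem{Sm} S.V. Smirnov, Darboux formulae for linear hyperbolic equations in discrete case, arXiv:2506.18603.

\bibitem{SZ} V.V. Sokolov and A.V. Zhiber, On the Darboux integrable hyperbolic equations, {\it Phys. Lett. A} {\bf 208} (1995) 303--308.

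\bibitem{St} S.Ya. Startsev, Relationships between symmetries depending on arbitrary functions and integrals of discrete equations, {\it J. Phys. A} {\bf 50} (2017) 50LT01; arXiv:1611.02235.

\bibitem{ZZ1} K. Zheltukhin and N. Zheltukhina, On existence of an $x$-integral for a semi-discrete chain of hyperbolic type, arXiv:1604.00220.

\bibitem{ZZ2} K. Zheltukhin and N. Zheltukhina, Semi-discrete hyperbolic equations admitting five dimensional characteristic $x$-ring, {\it J. Nonlinear Math. Phys.} {\bf 23} (2016) 351; arXiv:1604.00221.

\end{thebibliography}

\end{document}
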